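\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.3in, centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\m}{\mathfrak{m}}

\title[The pinned singular Falconer problem]{The sharp exponent for the pinned singular Falconer problem in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact set $E\subset\R^d$ and a point $x$, consider the pinned box set
$$\Box_x(E)=\left\{\sqrt{|x-y|^2+|x-z|^2}:\ y,z\in E,\ y\neq z\right\}.$$
Borges, Iosevich and Ou proved that the union of these sets over $x\in E$ has positive Lebesgue measure when $\dim(E)>\frac d2+\frac14$, and conjectured that the correct exponent is $\frac d2$. We prove that in every even dimension the condition $\dim(E)>\frac d2$ already yields a single $x\in E$ for which $\Box_x(E)$ has positive measure. This exponent is best possible.

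We obtain the same conclusion with the exponent $\frac d2+\frac16$ in odd dimensions $d\geq3$, and with the exponent $\frac7{11}$ on the line, where the previous record was $\frac23$ with or without a pin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $E$ is a compact subset of $\R^d$, $d\geq1$, and $\dim$ stands for Hausdorff dimension. Borges, Iosevich and Ou \cite{BIO} studied the distances in $\R^{2d}$ from the off-diagonal points of $E\times E$ to its diagonal. These make up the pinned box sets and the box set
\[
\Box_x(E)=\{|(y,z)-(x,x)|\colon y,z\in E,\ y\neq z\},\qquad \Box(E)=\bigcup_{x\in E}\Box_x(E).
\]
We consider two questions.
\begin{enumerate}
\item Which lower bound on $\dim(E)$ forces $\Leb(\Box_x(E))>0$ for some $x\in E$?
\item How large can the set of bad pins $\mathcal N(E)=\{x\in\R^d\colon \Leb(\Box_x(E))=0\}$ be?
\end{enumerate}

It is shown in \cite{BIO} that $\Leb(\Box(E))>0$ if $\dim(E)>\frac d2+\frac14$, and the exponent $\frac d2$ is conjectured there; see \cite{GGPP} for independent work on the same sets. The paper \cite{BIO} also converts positive measure theorems for the pinned distance set $\Delta_x(E)=\{|x-y|\colon y\in E\}$ into the statement that some $\Box_x(E)$ contains an interval. With the results of \cite{GIOW} and \cite{DORZ}, this gives the thresholds
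\begin{equation}\label{old}
\tfrac54\quad(d=2),\qquad\qquad \tfrac d2+\tfrac14-\tfrac1{8d+4}\quad(d\geq3).
\end{equation}
To our knowledge these are the best available answers to the first question for $d\geq2$. On the line, a theorem of Koh, Pham and Shen \cite{KPS} on quadratic polynomials gives the threshold $\frac23$ for $\Box(E)$, and a theorem of M.-Q. Pham \cite{Pham} gives it with a pin.

Falconer's conjecture \cite{Fal85} was recently proved by OpenAI \cite{OAI}; see also \cite{BIY,ILLLR}. It states that the distance set $\Delta(E)$ has positive measure if $d\geq2$ and $\dim(E)>\frac d2$. The definition of $\Box(E)$ permits $z=x$, so $\Box(E)\supset\Delta(E)\setminus\{0\}$, and these degenerate triples settle the unpinned problem for $d\geq 2$. That deduction gives neither a pin nor three distinct points, and it says nothing when $d=1$. As far as we know, the pinned Falconer conjecture is still open.

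\subsection*{Main results and methods}

Put
\[
s_d=\begin{cases}\frac d2,& d\text{ even},\\[2pt] \frac d2+\frac16,& d\geq3\text{ odd},\\[2pt] \frac7{11},& d=1.\end{cases}
\]

\begin{thm}\label{thm:main}
Let $E\subset\R^d$ be compact with $\dim(E)>s_d$. Then $\Leb(\Box_x(E))>0$ for some $x\in E$.

In fact $\dim(\mathcal N(E))\leq s_d$, and for even $d$ one has $\dim(\mathcal N(E))\leq d-\dim(E)$.
\end{thm}

The exponent $s_d$ is smaller than \eqref{old} for every $d\geq2$, and $s_1<\frac23$. The theorem remains true if $x,y,z$ are required to be distinct. Indeed, if the triples with $x\in\{y,z\}$ contribute positive measure, then $\Leb(\Delta_x(E))>0$, and one can fix any $z\neq x$ instead.

For $d\geq2$ we deduce Theorem \ref{thm:main} from a sum set estimate on the paraboloid. Write $\Gamma(y)=(y,|y|^2)\in\R^{d+1}$.

\begin{thm}\label{thm:sum}
Let $d\geq2$ and let $E\subset\R^d$ be compact with $\dim(E)>\frac d2$. Then
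\[
\dim(\Gamma(E)+\Gamma(E))\geq\begin{cases}\dim(E)+1,& d\text{ even},\\ \dim(E)+\min\{1,\dim(E)-\frac{d-1}2\},& d\text{ odd}.\end{cases}
\]
\end{thm}

In even dimensions the exponent $s_d$ and the bound $\dim(E)+1$ are both optimal. This is shown by Falconer's lattice sets \cite{Fal85}, which also motivated the conjecture in \cite{BIO}. For each $s\in(0,d)$ there is a compact set $E$ of dimension $s$ which, for infinitely many $q$, lies within $\delta=q^{-d/s}$ of $q^{-1}\Z^d\cap[0,1]^d$. The squares of the elements of $\Box(E)$ are covered by $O(q^2)$ intervals of length $O(\delta)$, so $\Leb(\Box(E))=0$ when $s<\frac d2$. For every $s$, the set $\Gamma(E)+\Gamma(E)$ is covered by $O(\delta^{-s-1})$ balls of radius $\delta$.

We do not reach $\frac d2$ in odd dimensions. Nor do we lower the thresholds \eqref{old} for the stronger conclusion that $\Box_x(E)$ contains an interval.

The proofs do not use the solution of Falconer's conjecture. Our first step, in Section \ref{sec:paraboloid}, is to view the squared pinned box sets as linear projections of $\Gamma(E)+\Gamma(E)$. This is the point of view of \cite{Pham}. The dimension of the sum set is then controlled by the number of approximate rectangles with vertices in $E$.

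The second step, in Section \ref{sec:slicing}, is to slice. For even $d$ we split $\R^d=U\oplus V\oplus W$ with $\dim V=2$ and $\dim U=\dim W$. Two applications of the Cauchy--Schwarz inequality make one side of the rectangle orthogonal to $U$ and the other orthogonal to $W$. What remains is a right angle in the plane $V$, and the slices involved have dimension greater than one exactly when $\dim(E)>\frac d2$. Generic subspaces of dimension $\frac d2+1$ were used for the distance problem in \cite{DIOWZ}, and exceptional set estimates for projections were reduced to the planar case in \cite{CCLLMS}.

The third step, in Section \ref{sec:even}, is to count these right angles. The model is the argument of Pach and Sharir \cite{PS} for finite planar sets. In place of the Szemer\'edi--Trotter theorem we use the two-ends Furstenberg inequality of Wang and Wu \cite{WW24,WW25}, which rests on \cite{RW}. Approximate rectangles and additive energy on the paraboloid in $\R^3$ are studied through Furstenberg estimates in a recent preprint of Demeter and O'Regan \cite{DO26}. That is the closest work we know to the case $d=2$ of Theorem \ref{thm:sum}, and we claim no priority for the planar rectangle count.

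On the line the sum set may have dimension only $2\dim(E)$, so this route stops at $\frac23$. In Section \ref{sec:line} we use wave packets instead. Their non-concentration property goes back to Orponen \cite{Orp}, incidence bounds for such families of tubes appear in \cite{DW,DO25}, and the combination of refined decoupling with two-ends estimates comes from \cite{WW24}. We add to these an estimate along the rays determined by the pins.

An \emph{$s$-Frostman measure} is a compactly supported probability measure with $\mu(B(x,r))\lesssim r^s$ for all $x$ and $r$. Every Borel set of dimension greater than $s>0$ carries one. Such a measure has no atoms, so it gives positive mass to any prescribed number of suitably chosen disjoint closed balls. Implicit constants may depend on $d$, on the exponents and on the measures, but never on the scale.

\subsection*{Further extensions}

The $n$-linear box sets of \cite{BIO} are
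\[
\Box_{n,x}(E)=\{|(y^1,\dots,y^n)-(x,\dots,x)|\colon y^1,\dots,y^n\in E\text{ distinct}\}.
\]
For $n\geq4$ we do obtain an interval. The lattice sets show that the exponent is again sharp for even $d$.

\begin{cor}
If $n\geq4$ and $\dim(E)>s_d$, then $\Box_{n,x}(E)$ contains an interval for some $x\in E$.
\end{cor}

\begin{proof}
Choose disjoint compact sets $E',E''\subset E$ of dimension greater than $s_d$, together with $n-4$ further points of $E$ which we keep fixed. By Theorem \ref{thm:main} there is $x\in E\setminus(\mathcal N(E')\cup\mathcal N(E''))$. The sets of squares of $\Box_x(E')$ and of $\Box_x(E'')$ have positive measure, so their sum contains an interval by Steinhaus' theorem, as in \cite[Section 2]{BIO}.
\end{proof}

\section{The paraboloid approach}\label{sec:paraboloid}

In this section we deduce Theorem \ref{thm:main} for $d\geq2$ from Theorem \ref{thm:sum}, and we reduce the latter to an estimate at a single scale. Write $\Phi(y,z)=\Gamma(y)+\Gamma(z)$, so that
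\begin{equation}\label{lift}
|x-y|^2+|x-z|^2=2|x|^2+(-2x,1)\cdot\Phi(y,z).
\end{equation}

\begin{thm}[{\cite{Fal82}, see \cite[Corollary 5.7]{Mat}}]\label{thm:proj}
If $K\subset\R^{d+1}$ is a Borel set with $\dim(K)>1$, then
\[
\dim\{\theta\in S^d\colon\Leb(\theta\cdot K)=0\}\leq d+1-\dim(K).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d\geq2$, assuming Theorem \ref{thm:sum}]
The set $K=\{\Phi(y,z)\colon y,z\in E,\ y\neq z\}$ is $\sigma$-compact. The pairs with $y=z$ contribute a set of dimension only $\dim(E)$, so $K$ obeys the lower bound of Theorem \ref{thm:sum}. The map sending $x$ to the direction of $(-2x,1)$ is locally bi-Lipschitz. Hence \eqref{lift} and Theorem \ref{thm:proj} give $\dim(\mathcal N(E))\leq d+1-\dim(K)$.

For even $d$ this is at most $d-\dim(E)$. For odd $d$ it is at most $\max\{d-\dim(E),\frac{3d+1}2-2\dim(E)\}$. Both bounds are less than $s_d$ when $\dim(E)>s_d$, and so $E\not\subset\mathcal N(E)$.
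\end{proof}

A similarity of $\R^d$ changes $\Gamma(E)+\Gamma(E)$ by an invertible affine map, so we may assume that $E\subset B(0,1)$. Until the end of Section \ref{sec:even}, fix $s\in(\frac d2,\dim(E))$ and an $s$-Frostman measure $\mu$ on $E$. The scale $\delta$ is a small dyadic number, $L=\log(1/\delta)$, and $\mu^2,\mu^4$ are product measures. For a Borel set $G\subset E\times E$ put
\[
\mathcal E_\delta(G)=\sum_Q\mu^2(G\cap\Phi^{-1}Q)^2,
\]
where $Q$ runs over the dyadic $\delta$-cubes of $\R^{d+1}$.

\begin{lem}\label{lem:energy}
Suppose that for every small dyadic $\delta$ there is a set $G$ with $\mu^2(G^c)\lesssim L^{-2}$ and $\mathcal E_\delta(G)\lesssim\delta^\tau$. Then $\dim(\Gamma(E)+\Gamma(E))\geq\tau$.
\end{lem}

\begin{proof}
Suppose that the dimension is less than some $\tau'<\tau$. For every $n_0$ we can then cover the sum set by sets $K_n$, $n\geq n_0$, where $K_n$ is a union of at most $2^{n\tau'}$ dyadic cubes of side $2^{-n}$. By Cauchy--Schwarz,
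\[
\mu^2(\Phi^{-1}K_n)\lesssim n^{-2}+2^{-n(\tau-\tau')/2}.
\]
The left sides add up to at least $1$, which is impossible for large $n_0$.
\end{proof}

The energy counts rectangles. Indeed, if $|\Phi(y,z)-\Phi(y',z')|\lesssim\delta$ and $h=y'-y$, then
\begin{equation}\label{rect}
z=z'+h+O(\delta),\qquad h\cdot(z'-y)=O(\delta).
\end{equation}
The first relation comes from the first $d$ coordinates of $\Phi$. The second follows by substituting it into the last coordinate. In particular, once $y,y',z'$ are fixed, $z$ is confined to a set of measure $O(\delta^s)$.

\section{The slicing method}\label{sec:slicing}

Here we set up the slices and prove Theorem \ref{thm:sum} for odd $d$. Write $d=2j+k$ with $k\in\{1,2\}$. Since $s>\frac d2$, we may fix $\alpha$ with
\[
k-1<\alpha<\min\{k,s-j\}.
\]
A \emph{splitting} is an orthogonal decomposition $\R^d=U\oplus V\oplus W$ into subspaces of dimensions $j,k,j$. We write $y_Z$ for the orthogonal projection of $y$ to a subspace $Z$.

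\begin{lem}\label{lem:slice}
Let finitely many splittings be given. For each small $\delta$ one can apply a common rotation to them and find a Borel set $E_0\subset E$ with $\mu(E\setminus E_0)\lesssim L^{-2}$ such that $\mu_0=\mu|_{E_0}$ has the following properties. For each rotated splitting, each $Z\in\{U,W\}$, all $a\in Z$, $b\in V$ and all $r_1,r_2\geq\delta$,
\begin{equation}\label{box}
\mu_0\{y\colon|y_Z-a|\leq r_1,\ |y_V-b|\leq r_2\}\lesssim L^4r_1^jr_2^\alpha.
\end{equation}
For every unit vector $\omega\in U^\perp$, every $c\in\R$ and every $r\geq\delta$,
\begin{equation}\label{slab}
\mu_0\{y\colon|y\cdot\omega-c|\leq r\}\lesssim L^4r^{\alpha-k+1}.
\end{equation}
\end{lem}

\begin{proof}
Choose the rotation at random. For fixed $h\neq0$, the probability that $|h_Z|\leq r_1$ and $|h_V|\leq r_2$ is
\[
\lesssim\min\{1,r_1/|h|\}^j\min\{1,r_2/|h|\}^k\leq r_1^jr_2^\alpha|h|^{-j-\alpha},
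\]
as one sees from the volume of the cone over the corresponding subset of the unit sphere. Let
\[
F(y)=\sum r_1^{-j}r_2^{-\alpha}\,\mu\{y'\colon|(y'-y)_Z|\leq r_1,\ |(y'-y)_V|\leq r_2\},
\]
where the sum is over the splittings, the two choices of $Z$, and all dyadic $r_1,r_2\in[\delta,4]$. The $(j+\alpha)$-energy of $\mu$ is finite because $j+\alpha<s$. Hence some rotation gives $\int F\,d\mu\lesssim L^2$, and we take $E_0=\{y\in E\colon F(y)\leq L^4\}$.

If the set in \eqref{box} meets $E_0$, it lies in a set of the same form with doubled radii and centered at a point of $E_0$. This proves \eqref{box}. The part of the slab in \eqref{slab} inside the unit ball projects to a subset of $U^\perp=V\oplus W$ that is covered by $O(r^{-(j+k-1)})$ balls of radius $r$, for $r\leq 1$. So \eqref{slab} follows from \eqref{box} with $Z=W$ and $r_1=r_2=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum} for odd $d$]
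Now $k=1$. Apply Lemma \ref{lem:slice} to one splitting and let $G=E_0\times E_0$. Divide $G$ into $O(\delta^{-j})$ parts according to the $\delta$-cube of $U$ that contains $y_U$. By Cauchy--Schwarz and \eqref{rect},
\[
\mathcal E_\delta(G)\lesssim\delta^{s-j}\,\mu_0^3\{(y,y',z')\colon|h_U|\lesssim\delta,\ |h\cdot(z'-y)|\lesssim\delta\},\qquad h=y'-y.
\]
The triples with $|h|\lesssim\delta$ have measure $\lesssim\delta^s\leq\delta^{j+\alpha}$.

Next let $|h|\sim\rho$, where $\rho$ is dyadic and exceeds a large multiple of $\delta$. For fixed $y$, the points $y'$ have measure $\lesssim L^4\delta^j\rho^\alpha$ by \eqref{box}. Moreover $|h_{U^\perp}|\sim\rho$ and $|h_{U^\perp}\cdot(z'-y)|\lesssim\delta$. So for fixed $y,y'$, the points $z'$ have measure $\lesssim L^4(\delta/\rho)^\alpha$ by \eqref{slab}.

Summing over $\rho$ gives $\mathcal E_\delta(G)\lesssim L^9\delta^{s+\alpha}$. Apply Lemma \ref{lem:energy}, and then let $\alpha\to\min\{1,s-j\}$ and $s\to\dim(E)$.
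\end{proof}

\section{The two-ends method in even dimensions}\label{sec:even}

We first prove a planar incidence estimate, which will also be used in Section \ref{sec:line}. We then apply it on the slices to finish the proof of Theorem \ref{thm:sum}.

\subsection{A weighted incidence estimate}

The input is the following theorem of Wang and Wu. It is the case $t=1$ of \cite[Theorem 1.5]{WW25}; see also \cite[Theorem 2.1]{WW24}. Here $|\cdot|$ denotes area.

\begin{thm}[Wang--Wu]\label{thm:WW}
Let $0<\eps_2<\eps_1<1$ and $C\geq1$. Let $\mathbb L$ be a $\delta$-separated set of lines in $\R^2$ with at most $Cr/\delta$ members in any ball of radius $r\geq\delta$ in the space of lines. For each $\ell\in\mathbb L$ let $Y(\ell)\subset B(0,C)$ be a union of $\delta$-balls in the $\delta$-neighborhood of $\ell$. Assume that $|Y(\ell)|\geq\lambda\delta$, and that $|Y(\ell)\cap J|\leq C\delta^{\eps_2}|Y(\ell)|$ for every $\delta\times\delta^{\eps_1}$ tube $J$. Then
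\[
\Big|\bigcup_{\ell\in\mathbb L}Y(\ell)\Big|\gtrsim_{\eps_1,\eps_2,C}\delta^{\eps_1}\lambda^{1/2}\sum_{\ell\in\mathbb L}|Y(\ell)|.
\]
\end{thm}

For $p\in\R^2$ put $\pi_t(p)=p_1+tp_2$. A \emph{cell} at scale $\delta$ is a pair $(t,I)$, where $t\in\delta\Z\cap[-1,1)$ and $I$ is a dyadic interval of length $\delta$. It is \emph{incident} to $p$ if $\pi_t(p)\in I$.

\begin{lem}\label{lem:planar}
Let $0<\eps<\frac12$ and $C\geq 1$, let $\delta$ be dyadic and sufficiently small, and let $\eta$ be the dyadic number in $[\delta^\eps,2\delta^\eps)$. Let $\nu$ be a measure on a disc of radius $C$, of total mass $\|\nu\|$, with $\nu(B(p,r))\leq r$ for all $p$ and all $r\geq\delta$.

Then there are sets $\Omega(p)\subset[-1,1)$, depending measurably on $p$, each a union of at most $\eta^{-2\eps}$ dyadic $\eta$-intervals, such that the measures $\nu_t=\nu|_{\{p\colon t\notin\Omega(p)\}}$ satisfy
\begin{equation}\label{cubes}
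\sum_{(t,I)}\nu_t(\pi_t^{-1}I)^3\leq\delta^{1-3\eps}\|\nu\|.
\end{equation}
Consequently, for every $A\geq1$,
\begin{equation}\label{squares}
\sum_{t\in\delta\Z\cap[-1,1)}\int\nu_t\{p'\colon|\pi_t(p'-p)|\leq A\delta\}^2\,d\nu_t(p)\lesssim A^2\delta^{1-3\eps}\|\nu\|.
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{squares} follows from \eqref{cubes} by H\"older's inequality. To prove \eqref{cubes}, translate the disc to the origin and move the mass of each dyadic $\delta$-square to its corner. This shifts $\pi_t(p)$ by a function of $t$ plus $O(\delta)$. It therefore affects the sum and the ball condition only by constant factors, and we may assume that $\nu$ is supported on $\delta\Z^2$.

We claim the following. Given any set $\mathcal Q$ of cells, one can delete at most $J=\lceil\delta^{-\eps^2}\rceil$ dyadic $\eta$-intervals for each $p$ so that
\begin{equation}\label{ST}
\int K\,d\nu\lesssim(\delta^{1-2\eps}\|\nu\|)^{1/3}(\#\mathcal Q)^{2/3}.
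\end{equation}
Here $K(p)$ is the number of cells $(t,I)\in\mathcal Q$ incident to $p$ for which $t$ was not deleted.

Fix $p$, and let $n_1\geq n_2\geq\cdots$ be the numbers of cells of $\mathcal Q$ incident to $p$ over the various $\eta$-intervals. Delete the first $J$ intervals, so that $K(p)=\sum_{i>J}n_i$. If $K(p)>0$, select $\min\{n_i,n_J\}$ of these cells over the $i$-th interval, for every $i$. At least $K(p)$ cells are selected, and no interval carries more than a fraction $1/J$ of them. Let $\ell_p$ be the graph of $t\mapsto\pi_t(p)$, and let $Y(\ell_p)$ be the union of the $\delta$-balls centered at the points $(t,\pi_t(p))$ of the selected cells. This set satisfies the last hypothesis of Theorem \ref{thm:WW} with $\eps_1=\eps$ and $\eps_2=\eps^2$.

For $u>0$, let $P$ be a maximal subset of $\{K\geq u\}\cap\operatorname{supp}\nu$ having at most $r/\delta$ points in each dyadic square of side $r\geq\delta$. Every point of $\{K\geq u\}\cap\operatorname{supp}\nu$ lies in a square where equality holds. Summing the ball condition over the maximal such squares gives $\nu\{K\geq u\}\lesssim\delta\,\#P$. Theorem \ref{thm:WW}, applied to the lines $\ell_p$, $p\in P$, with $\lambda\sim u\delta$, gives $\#\mathcal Q\gtrsim\delta^\eps(u\delta)^{1/2}u\,\#P$. Therefore
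\[
\nu\{K\geq u\}\lesssim\min\{\|\nu\|,\ \delta^{1/2-\eps}u^{-3/2}\,\#\mathcal Q\}.
\]
Integration in $u$ proves \eqref{ST}.

We now iterate. The \emph{remaining mass} of a cell $(t,I)$ is the measure of the set of incident points for which $t$ has not been deleted. Fix a dyadic $m\in[\delta,\|\nu\|]$, and let $\mathcal Q_0$ consist of the $O(\delta^{-2})$ cells of positive mass. Given $\mathcal Q_n$, make the deletions supplied by the claim, and let $\mathcal Q_{n+1}$ consist of the cells of $\mathcal Q_n$ whose remaining mass is at least $m$. By \eqref{ST},
\[
\#\mathcal Q_{n+1}\leq N_m^{1/3}(\#\mathcal Q_n)^{2/3},\qquad N_m=C'\delta^{1-2\eps}\|\nu\|m^{-3}\gtrsim\delta.
\]
After $O(\log\log(1/\delta))$ steps, at most $2N_m$ cells have remaining mass at least $m$.

Do this for every $m$, and let $\Omega(p)$ be the union of all intervals deleted for $p$. Their number is $O(J\log^2(1/\delta))$, which is at most $\eta^{-2\eps}$ for small $\delta$. The cells of remaining mass below $2\delta$ contribute $O(\delta\|\nu\|)$ to \eqref{cubes}, since the masses of all cells add up to at most $2\delta^{-1}\|\nu\|$. The other cells contribute
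\[
\lesssim\sum_mm^3N_m\lesssim\delta^{1-2\eps}\log(1/\delta)\|\nu\|.
\]
The extra factor $\delta^{-\eps}$ in \eqref{cubes} absorbs the logarithm and all constants.
\end{proof}

\subsection{Counting rectangles}

Let $d=2j+2$, so that $s>j+1$ and $\alpha>1$. By Lemma \ref{lem:energy}, the even case of Theorem \ref{thm:sum} follows from the next proposition on letting $\eps\to0$ and $s\to\dim(E)$.

\begin{prop}\label{prop:even}
Let $\eps>0$ be small. For every sufficiently small dyadic $\delta$ there is a set $G\subset E\times E$ with $\mu^2(G^c)\lesssim L^{-2}$ and
\[
\mathcal E_\delta(G)\lesssim\delta^{s+1-(2d+7)\eps}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the splittings.} Fix a subspace $U$ of dimension $j$ and let $D=\binom{j+2}2$. Choose planes $V_1,\dots,V_{4D}\subset U^\perp$ such that any $D$ of their unit bivectors form a basis of $\Lambda^2U^\perp$. A generic choice works, because decomposable bivectors span $\Lambda^2U^\perp$. (If $d=2$, then $D=1$ and each $V_i$ is $\R^2$.) For any set $S$ of $D$ indices we then have
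\begin{equation}\label{wedge}
|\omega\wedge\omega'|\lesssim\max_{i\in S}|\omega_{V_i}\wedge\omega'_{V_i}|,\qquad\omega,\omega'\in U^\perp.
\end{equation}
Let $W_i=(U\oplus V_i)^\perp$. Apply Lemma \ref{lem:slice} to these $4D$ splittings, keeping the same names for the rotated subspaces. Fix orthonormal coordinates in each $V_i$, and write $\mathbf e_t=\{(1,t),(-t,1)\}$. For $e\in\mathbf e_t$, denote the other vector of $\mathbf e_t$ by $e^\perp$. Below, $C_1$ is a large constant depending only on $d$.

\smallskip
\emph{Step 2: incidence bounds on the slices.} Fix a dyadic $\rho\in[\delta^{1-\eps},\delta^\eps]$. Put $\sigma=\delta/\rho$, and let $\eta=\eta(\rho)$ be the dyadic number in $[\sigma^\eps,2\sigma^\eps)$. Then
\[
\rho\leq\delta^\eps\leq\eta\leq2\delta^{\eps^2},
\]
and $\sigma/\eta\to0$ as $\delta\to0$, uniformly in $\rho$.

Fix $i$ and write $V=V_i$, $W=W_i$. Set $l_U=\rho$ and $l_W=1$. For $Z\in\{U,W\}$ consider the boundedly overlapping sets
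\[
B=\{y\colon|y_Z-a|\leq2C_1\delta,\ |y_V-b|\leq2C_1l_Z\},\qquad a\in\delta\Z^j,\quad b\in l_Z\Z^2.
\]
By \eqref{box} and the inequality $\alpha>1$, the image of $\mu_0|_B$ under $y\mapsto y_V/l_Z$ gives mass $\lesssim L^4\delta^jl_Z\,r$ to each disc of radius $r\geq\sigma$. Divide this image by a constant multiple of $L^4\delta^jl_Z$, and apply Lemma \ref{lem:planar} at scale $\sigma$ both to it and to its rotation by a right angle.

For $y\in E_0$, let $\Omega_i(y)$ be the union of the sets that the lemma assigns to the image of $y$, taken over both choices of $Z$, all $B\ni y$, and both applications. Add one interval if the union is empty. Thus $\Omega_i(y)$ is a nonempty union of $O(\eta^{-2\eps})$ intervals of length $\eta$.

For $t\in\sigma\Z\cap[-1,1)$, let $\mu^{(t)}$ be the restriction of $\mu_0$ to $\{y\colon t\notin\Omega_i(y)\}$. For $e\in\mathbf e_t$, let $m_Z(y,t,e)$ be the $\mu^{(t)}$-measure of the set of $y'$ such that
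\[
|(y'-y)_Z|\leq C_1\delta,\qquad|(y'-y)_V|\leq C_1l_Z,\qquad|e\cdot(y'-y)_V|\leq C_1l_Z\sigma/\eta.
\]
The first two conditions place $y$ and all these points $y'$ in a single set $B$. We use \eqref{squares} with $A=C_1/\eta$ and sum over $B$ to obtain
\begin{equation}\label{mZ}
\sum_t\sum_{e\in\mathbf e_t}\int m_Z(y,t,e)^2\,d\mu^{(t)}(y)\lesssim(L^4\delta^jl_Z)^2\eta^{-2}\sigma^{1-3\eps}\lesssim\delta^{2j-6\eps}\,l_Z^2\,\sigma.
\end{equation}

\smallskip
\emph{Step 3: the good pairs.} Keep $\rho$ fixed. Call a vector $h\neq0$ \emph{$i$-exceptional at $y$} if
\[
|e\cdot h_{V_i}|\leq\eta|h|\quad\text{for some }t\in\Omega_i(y)\text{ and }e\in\mathbf e_t.
\]
Let $X_\rho(y)$ be the set of unit vectors $\omega$ with $|\omega_U|\leq\eta$ that are $i$-exceptional at $y$ for at least $D$ indices $i$.

If a unit vector $\omega$ is $i$-exceptional at $y$, then $\omega_{V_i}$ is within $O(\eta)$ of one of $O(\eta^{-2\eps})$ lines through the origin of $V_i$. Sort $X_\rho(y)$ into $O(\eta^{-2D\eps})$ classes by specifying $D$ such indices and a line for each of them. By \eqref{wedge}, two vectors of the same class agree up to sign and an error $O(\eta)$. Hence the set
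\[
\{z\in E_0\colon|\omega\cdot(z-y)|\leq C_1\eta\text{ for some }\omega\in X_\rho(y)\}
\]
is covered by $O(\eta^{-2D\eps})$ slabs of width $O(\eta)$ with normals in $U^\perp$. Assume that $\eps\leq(\alpha-1)/(4D)$. By \eqref{slab}, this set has measure
\[
\lesssim L^4\eta^{\alpha-1-2D\eps}\lesssim L^4\delta^{\eps^2(\alpha-1)/2}.
\]

Let $G$ consist of the pairs $(y,z)\in E_0\times E_0$ such that, for every $\rho$,
\begin{equation}\label{good}
|\omega\cdot(z-y)|>C_1\eta(\rho)\quad\text{for all }\omega\in X_\rho(y)\cup X_\rho(z).
\end{equation}
There are $O(L)$ values of $\rho$, so $\mu^2(G^c)\lesssim L^{-2}$.

\smallskip
\emph{Step 4: slicing along $U$.} Partition $E$ into $O(\delta^{-j-d\eps})$ sets of diameter at most $\delta^\eps$, on each of which $y_U$ varies by $O(\delta)$. Split $G$ according to the set containing $y$. By Cauchy--Schwarz,
\begin{equation}\label{firstCS}
\mathcal E_\delta(G)\lesssim\delta^{-j-d\eps}\mu^4(\mathcal R).
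\end{equation}
Here $\mathcal R$ is the set of quadruples with $(y,z),(y',z')\in G$ and $|\Phi(y,z)-\Phi(y',z')|\lesssim\delta$ for which $h=y'-y$ satisfies $|h|\leq\delta^\eps$ and $|h_U|\lesssim\delta$. By \eqref{rect}, the quadruples with $|h|\leq2\delta^{1-\eps}$ have measure
\begin{equation}\label{short}
\lesssim\delta^{s}\delta^{s(1-\eps)}\leq\delta^{s+j+1-d\eps}.
\end{equation}

Every other quadruple has $\rho\leq|h|<2\rho$ for one of our scales $\rho$. Put $\tilde h=z-z'=h+O(\delta)$, and let $\omega$ be either $h/|h|$ or $\tilde h/|\tilde h|$. Then $|\omega_U|\lesssim\sigma$, and \eqref{rect} gives $|\omega\cdot(z'-y)|\lesssim\sigma$. Both $z-y$ and $z'-y'$ differ from $z'-y$ by $O(\rho)$, so
\[
|\omega\cdot(z-y)|+|\omega\cdot(z'-y')|\lesssim\sigma+\rho\lesssim\eta.
\]
By \eqref{good}, $\omega$ does not belong to $X_\rho$ at any of the four points. At each of them it is therefore exceptional for at most $D-1$ indices. As there are $4D$ indices, we can find $i$ such that $h$ is not $i$-exceptional at $y$ or $y'$, and $\tilde h$ is not $i$-exceptional at $z'$ or $z$.

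Let $\mathcal P=\mathcal P_{i,\rho}$ be the set of pairs $(y,y')\in E_0\times E_0$ whose difference $h$ satisfies $|h|\sim\rho$ and $|h_U|\lesssim\delta$ and is $i$-exceptional at neither point. Let $\Psi(y,y')=\Gamma(y')-\Gamma(y)$. We have shown that each remaining quadruple lies in one of the $O(L)$ sets
\[
\mathcal R_{i,\rho}=\{(y,z,y',z')\colon(y,y'),(z',z)\in\mathcal P,\ |\Psi(y,y')-\Psi(z',z)|\lesssim\delta\}.
\]

\smallskip
\emph{Step 5: slicing along $W$.} Fix $i$ and $\rho$, and again write $V=V_i$, $W=W_i$. Divide $\mathcal P$ into $O(\delta^{-j})$ parts according to the $\delta$-cube of $W$ containing $y_W$. By Cauchy--Schwarz,
\begin{equation}\label{secondCS}
\mu^4(\mathcal R_{i,\rho})\lesssim\sum_Q\mu^2(\mathcal P\cap\Psi^{-1}Q)^2\lesssim\delta^{-j}\mu^4(\mathcal R'),
\end{equation}
where $\mathcal R'$ is defined like $\mathcal R_{i,\rho}$ with the additional condition $|(z'-y)_W|\lesssim\delta$.

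Take a quadruple in $\mathcal R'$. It satisfies \eqref{rect}. Since $h_U$ and $(z'-y)_W$ are both $O(\delta)$, we obtain the planar relation
\begin{equation}\label{right}
|h_V\cdot(z'-y)_V|\lesssim\delta.
\end{equation}
Choose $t\in\sigma\Z\cap[-1,1)$ and $e\in\mathbf e_t$ with $|e\cdot h_V|\lesssim\sigma|h_V|$. Then $|e\cdot h_V|$ and $|e\cdot\tilde h_V|$ are $O(\sigma\rho)$. Neither $h$ nor $\tilde h$ is exceptional at its endpoints, and $\sigma$ is much smaller than $\eta$. It follows that
\[
t\notin\Omega_i(y)\cup\Omega_i(y')\cup\Omega_i(z').
\]
We also have $|h_V|\gtrsim\eta\rho$, because $h$ is not exceptional at $y$ and $\Omega_i(y)$ is nonempty. The vector $e^\perp$ makes an angle $O(\sigma)$ with $\pm h_V$, so \eqref{right} gives $|e^\perp\cdot(z'-y)_V|\lesssim\sigma/\eta$.

Thus $y'$ is counted by $m_U(y,t,e)$ and $z'$ is counted by $m_W(y,t,e^\perp)$. We integrate first in $z$, and then use Cauchy--Schwarz and \eqref{mZ}:
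\[
\mu^4(\mathcal R')\lesssim\delta^s\sum_t\sum_{e\in\mathbf e_t}\int m_U(y,t,e)\,m_W(y,t,e^\perp)\,d\mu^{(t)}(y)\lesssim\delta^{s+2j-6\eps}\rho\sigma.
\]
Since $\rho\sigma=\delta$, inequality \eqref{secondCS} yields $\mu^4(\mathcal R_{i,\rho})\lesssim\delta^{s+j+1-6\eps}$. Sum over $i$ and $\rho$, add \eqref{short}, and insert the result into \eqref{firstCS}.
\end{proof}

\section{A Fourier analytic proof for the case $d=1$}\label{sec:line}

It remains to prove Theorem \ref{thm:main} on the line. In this section $A\lessapprox B$ means $A\leq C_\eps R^{C\eps}B$, where $C$ is absolute and $\eps>0$ is arbitrarily small.

\begin{prop}\label{prop:line}
Let $\frac12<s\leq\frac23$, and let $\mu_1,\mu_2,\nu$ be $s$-Frostman measures supported in three disjoint closed subintervals of $[0,1]$. Put
\[
f_i(\xi,r)=\int e^{2\pi\mathrm i(\xi y+ry^2)}\,d\mu_i(y),\qquad i=1,2.
\]
If $R$ is a large power of $4$, then
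\[
\int\int_{R/4}^R|f_1f_2|^2(-2rx,r)\,dr\,d\nu(x)\lessapprox R^{(7-11s)/4}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=1$, assuming Proposition \ref{prop:line}]
The set $\mathcal N(E)$ is Borel, because the part of $\Box_x(E)$ coming from $|y-z|\geq1/n$ is compact and its measure is upper semicontinuous in $x$. Suppose that $E$ and $\mathcal N(E)$ both have dimension greater than some $s\in(\frac7{11},\frac23]$. After an affine change of variable, we can find measures as in the proposition, with $\mu_1,\mu_2$ on $E$ and $\nu$ on $\mathcal N(E)$.

Consider the image of $\mu_1\times\mu_2$ under $(y,z)\mapsto(x-y)^2+(x-z)^2$. Its Fourier transform at $\pm r$ has modulus $|f_1f_2|(-2rx,r)$. Summing the proposition over $R$, we see that this image has an $L^2$ density for $\nu$-almost every $x$. Such an $x$ is not in $\mathcal N(E)$, a contradiction. Hence $\dim(\mathcal N(E))\leq\frac7{11}<\dim(E)$.
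\end{proof}

\subsection{Wave packets}

Let $\delta=R^{-1/2}$ and $\mathcal Sg(\xi,r)=\int e^{2\pi\mathrm i(\xi y+ry^2)}g(y)\,dy$. Take a smooth $\phi$ supported in $(-1,1)$ whose integer translates add up to $1$, and a smooth $\tilde\phi$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For $T=(i,\theta,v)$ with $i\in\{1,2\}$, $\theta\in\delta\Z$ and $v\in(4\delta)^{-1}\Z$, set
\[
a_T=\int\phi\Big(\frac{y-\theta}\delta\Big)e^{2\pi\mathrm ivy}\,d\mu_i(y),\qquad g_T(y)=\frac1{4\delta}\tilde\phi\Big(\frac{y-\theta}\delta\Big)e^{-2\pi\mathrm ivy}.
\]
Fourier series on the intervals $[\theta-2\delta,\theta+2\delta]$ give $f_i=\sum_{\theta,v}a_T\,\mathcal Sg_T$. They also give $\|\sum c_Tg_T\|_2^2\lesssim\delta^{-1}\sum|c_T|^2$ for arbitrary coefficients. For $|r|\lesssim R$, integration by parts shows that
\[
|\mathcal Sg_T(\xi,r)|\lesssim_N(1+\delta|\xi-v+2\theta r|)^{-N}.
\]
We attach to $T$ the tube $|\xi-v+2\theta r|\leq R^{1/2+\eps}$. We keep only those $T$ with $a_T\neq0$ and $|v|\leq10R$, since the others are negligible in the region considered below. Errors that decay faster than any power of $R$ are omitted.

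We use the refined decoupling theorem in the following form.

\begin{thm}[{\cite[Theorem 4.2]{GIOW}}]\label{thm:dec}
Let $\mathbb W$ be a family of indices $T$ with the same $i$ and with comparable $|a_T|$. Let $Y\subset B(0,10R)$ be a union of $R^{1/2}$-squares, each meeting at most $N$ of their tubes. Then
\[
\int_Y\Big|\sum_{T\in\mathbb W}a_T\,\mathcal Sg_T\Big|^6\lessapprox N^2R^{3/2}\sum_{T\in\mathbb W}|a_T|^6.
\]
\end{thm}

Let $p_T=(v/R,-2\theta)$, so that the axis of the tube is given by $\xi/R=\pi_{r/R}(p_T)$. Let $\m$ be the measure that puts mass $R^s\delta|a_T|^2$ at $p_T$, for each $T$. We claim that for all $a,b\geq\delta$ and all $t,c,c'$,
\begin{equation}\label{quasi}
\m\{p\colon|p_2-c|\leq a,\ |\pi_t(p)-c'|\leq b\}\lesssim a^sb^{1-s}.
\end{equation}
In particular $\|\m\|\lesssim1$.

To see this, fix $i$ and $\theta$. The second condition says that $|v-v_0|\leq bR$ for some $v_0$. Let $F\geq\mathbf 1_{[-1,1]}$ be a Schwartz function with $\widehat F$ supported in $[-1,1]$. By Poisson summation,
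\begin{align*}
\sum_vF\Big(\frac{v-v_0}{bR}\Big)|a_T|^2&\lesssim\delta bR\,(\mu_i\times\mu_i)\{(y,y')\colon|y-\theta|\leq\delta,\ |y-y'|\leq(bR)^{-1}\}\\
&\lesssim\delta(bR)^{1-s}\mu_i([\theta-\delta,\theta+\delta]).
\end{align*}
Multiplying by $R^s\delta$ and summing over the admissible $\theta$ gives \eqref{quasi}.

\subsection{Three estimates on squares}

Let $w$ be the image of $d\nu(x)\,dr$, $r\in[R/4,R)$, under $(x,r)\mapsto(-2rx,r)$. Our task is to bound $\int|f_1f_2|^2\,dw$. Unit discs have $w$-measure $O(R^{-s})$.

The measure $w$ is carried by the squares $Q=RI\times[Rt,Rt+R\delta)$, where $(t,I)$ is a cell at scale $\delta$ with $t\geq\frac14$ and $I\subset[-3,3)$. Write $p\sim Q$ if $\operatorname{dist}(\pi_t(p),I)\leq R^{2\eps}\delta$. Every $T$ whose tube meets $3Q$ has $p_T\sim Q$. Define
\[
M(Q)=\delta^{-1}\m\{p\sim Q\}=R^s\sum_{p_T\sim Q}|a_T|^2,
\]
and let $X_Q$ be the set of $x\in\operatorname{supp}\nu$ for which the ray $\{(-2rx,r)\colon r>0\}$ meets $Q$.

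\begin{lem}\label{lem:three}
For each square $Q$,
\begin{align}
\int_Q|f_i|^2\,dw&\lesssim R^{1/2-s}M(Q)\,\nu(X_Q),\label{L2}\\
\int_Q|f_1f_2|^2\,dw&\lesssim R^{1-3s}M(Q)^2.\label{L4}
\end{align}
If $Y$ is a union of squares with $M(Q)\leq M$, then
\begin{equation}\label{L6}
\int_Y|f_i|^6\,dw\lessapprox R^{2-4s}M^2.
\end{equation}
\end{lem}

\begin{proof}
On $Q$ we have $f_i=\mathcal Sg_i$, where $g_i$ is the sum of $a_Tg_T$ over the indices $T=(i,\theta,v)$ with $p_T\sim Q$. This function satisfies $\|g_i\|_2^2\lesssim R^{1/2-s}M(Q)$.

For $x\in\operatorname{supp}\nu$, the function $y\mapsto y^2-2xy$ has derivative bounded away from zero on an interval containing the support of $g_i$. By Plancherel's theorem, $\int|\mathcal Sg_i(-2rx,r)|^2\,dr\lesssim\|g_i\|_2^2$. Integration over $X_Q$ gives \eqref{L2}.

If $H$ is bounded and has Fourier support in a fixed ball, then $|H|^q\lesssim|H|^q*\chi$ for $q\geq1$, where $\chi$ is rapidly decaying. This allows us to replace $dw$ by $R^{-s}\,d\xi\,dr$. The supports of $g_1$ and $g_2$ lie in separated intervals. The change of variables $(y,z)\mapsto(y+z,y^2+z^2)$ and Plancherel's theorem therefore give $\|\mathcal Sg_1\,\mathcal Sg_2\|_2\lesssim\|g_1\|_2\|g_2\|_2$. This proves \eqref{L4}.

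In the same way, the left side of \eqref{L6} is $\lesssim R^{-s}\int_{Y'}|f_i|^6$, where $Y'$ is the union of the tripled squares. Discard the negligible coefficients and sort the others into $O(\log R)$ classes with $|a_T|\sim a$. Each square of $Y'$ meets $N\lesssim R^{-s}Ma^{-2}$ tubes of a given class. By Theorem \ref{thm:dec}, that class contributes
\[
\lessapprox R^{-s}(R^{-s}M)^2R^{3/2}\sum_T|a_T|^2\lesssim R^{2-4s}M^2.\qedhere
\]
\end{proof}

\subsection{The distribution of the rich squares}

We now apply Lemma \ref{lem:planar} repeatedly, each time inside the intervals deleted at the previous stage. The incidence bound gets worse on shorter intervals, but a short piece of a tube meets fewer rays.

\begin{lem}\label{lem:rich}
There are $n_*=O_\eps(1)$, scales $\rho_0,\dots,\rho_{n_*}\in[\delta,1]$, and a decomposition $M(Q)=\sum_{n\leq n_*}M_n(Q)$ into nonnegative terms such that
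\[
\sum_QM_n(Q)^3\lessapprox R\rho_n^{1-2s},\qquad\sum_QM_n(Q)\,\nu(X_Q)\lessapprox R^{1/2}\rho_n^s.
\]
\end{lem}

\begin{proof}
We construct decreasing sets $\Omega_n(p)$, each a union of at most $\rho_n^{-2\eps}$ dyadic intervals of length $\rho_n$. Start with $\rho_0=1$ and $\Omega_0(p)=[0,1)$. If $\rho_n\leq\delta^{1-\eps}$, stop, and put $n_*=n$ and $\Omega_{n+1}(p)=\emptyset$.

Otherwise let $S=[t_0,t_0+\rho_n)$ be a dyadic interval. Restrict $\m$ to $\{p\colon S\subset\Omega_n(p)\}$ and push it forward under
\[
p\mapsto p'=(\pi_{t_0}(p)/\rho_n,\ p_2),\qquad\text{so that}\quad\pi_{t_0+\rho_nt'}(p)=\rho_n\pi_{t'}(p').
\]
By \eqref{quasi}, a disc of radius $r\geq\delta/\rho_n$ receives mass $\lesssim\rho_n^{1-s}r$. The image lies in a horizontal strip of bounded width. Cut it into pieces of unit length, and note that each cell is incident to points of only $O(1)$ pieces. Divide each piece by a constant multiple of $\rho_n^{1-s}$ and apply Lemma \ref{lem:planar} at scale $\delta/\rho_n$.

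Let $\eta\sim(\delta/\rho_n)^\eps$ be the number in that lemma, and put $\rho_{n+1}=\eta\rho_n$. Transport the deleted intervals that lie in $[0,1)$ back to $S$. Their union over all $S\subset\Omega_n(p)$ is $\Omega_{n+1}(p)$, and it consists of at most $\rho_{n+1}^{-2\eps}$ intervals. Since $\eta\leq2\delta^{\eps^2}$, the process ends after $O(\eps^{-2})$ steps.

For the square $Q$ with cell $(t,I)$, define
\[
M_n(Q)=\delta^{-1}\m\{p\sim Q\colon t\in\Omega_n(p)\setminus\Omega_{n+1}(p)\}.
\]
The relation $p\sim Q$ involves $O(R^{2\eps})$ neighboring cells. For $n<n_*$, inequality \eqref{cubes} therefore gives
\[
\sum_Q(\delta M_n(Q))^3\lessapprox\rho_n^{2(1-s)}\frac\delta{\rho_n}\sum_S\m\{p\colon S\subset\Omega_n(p)\}\lessapprox\delta\rho_n^{1-2s}.
\]
For $n=n_*$ we have $\delta M_n(Q)\lessapprox\delta^{1-s}$ by \eqref{quasi}, and $\sum_Q\delta M_n(Q)\lessapprox1$. The sum of cubes is then $\lessapprox\delta^{2-2s}\lessapprox\delta\rho_n^{1-2s}$. This proves the first inequality.

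For the second, fix $p=p_T$ and one of the intervals $S$ of $\Omega_n(p)$. If $p\sim Q$, $t\in S$ and $x\in X_Q$, then
\[
|p_1+2t(x-\theta)|\lessapprox\delta.
\]
Since $|x-\theta|\gtrsim1$, each $x$ belongs to $X_Q$ for $\lessapprox1$ of these squares. Since $t\geq\frac14$, all such $x$ lie in one interval of length $\lessapprox\rho_n$. The sum of $\nu(X_Q)$ over these squares is thus $\lessapprox\rho_n^s$. It remains to sum over $S$ and to integrate against $\delta^{-1}\m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:line}]
By \eqref{L4}, the squares with $M(Q)\leq R^{-10}$ are negligible. The others fall into $O_\eps(\log R)$ families, in each of which $M(Q)\sim M$ and $M_n(Q)\gtrsim M$ for a fixed dyadic $M$ and a fixed $n$. Let $Y$ be the union of one family, and write $\rho=\rho_n$ and $\mathcal I=\int_Y|f_1f_2|^2\,dw$.

By Lemma \ref{lem:rich}, the family has $\lessapprox R\rho^{1-2s}M^{-3}$ members. So \eqref{L4} gives
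\[
\mathcal I\lessapprox R^{2-3s}\rho^{1-2s}M^{-1}.
\]
The same lemma and \eqref{L2} give $\int_Y|f_i|^2\,dw\lessapprox R^{1-s}\rho^s$. By Cauchy--Schwarz and \eqref{L6},
\[
\mathcal I^2\leq\max_i\Big(\int_Y|f_i|^4\,dw\Big)^2\leq\max_i\int_Y|f_i|^2\,dw\int_Y|f_i|^6\,dw\lessapprox R^{3-5s}\rho^sM^2.
\]
Multiplying this by the square of the first bound eliminates $M$:
\[
\mathcal I^4\lessapprox R^{7-11s}\rho^{2-3s}\leq R^{7-11s},
\]
where we used $s\leq\frac23$. This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
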